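\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}^d}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nm}[2]{\left\| #1 \,\middle|\, #2 \right\|}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Bounds for Dilation Operators\\
on Triebel-Lizorkin-Morrey Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

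\noindent\textbf{Abstract:}
Hovemann and Weimar estimated the quasi-norm of $D_\lambda\colon f\mapsto f(\lambda\,\cdot)$
on the Triebel-Lizorkin-Morrey spaces $\cE^s_{u,p,q}(\R)$ for all values of the parameters.
We give a short proof of their full theorem. Baire's theorem reduces it to dyadic $\lambda$.
The upper bounds then follow from a Fourier series expansion and, in one borderline case, the
classical Littlewood-Paley inequality. All lower bounds come from two explicit test functions,
inserted directly into the defining quasi-norm. As a byproduct we improve the lower bounds for
$p\le 1$, which determines the order of growth for every $s\neq\sigma_p$.

\section{Introduction and Main Results}

The Triebel-Lizorkin-Morrey spaces
\[
 \cE^s_{u,p,q}(\R),\qquad 0<p\le u<\infty,\quad 0<q\le\infty,\quad s\in\mathbb{R},
\]
go back to Tang and Xu \cite{TX}. They arise when the Lebesgue space in the definition of the
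Triebel-Lizorkin space $F^s_{p,q}(\R)$ is replaced by a Morrey space, and $u=p$ gives back
$F^s_{p,q}(\R)$. We are concerned with the dilation operators $D_\lambda f:=f(\lambda\,\cdot)$
and the growth of
\[
 N(\lambda):=\nm{D_\lambda}{\mathcal{L}\big(\cE^s_{u,p,q}(\R)\big)}.
\]
The critical smoothness for this problem is $\sigma_p:=d\max\{0,\frac1p-1\}$.

For Besov and Triebel-Lizorkin spaces with $s>\sigma_p$ the answer can be found in the books of
Triebel \cite[3.4.1]{Tr83} and of Edmunds and Triebel \cite[2.3.1]{ET}. Logarithmic factors
appear on the line $s=\sigma_p$. They were studied by Vyb\'iral \cite{Vy} and Schneider \cite{Sch}
for Besov spaces, and by Schneider and Vyb\'iral \cite{SV} for $F^s_{p,q}(\R)$. Hovemann and
Weimar treated the whole Morrey scale and obtained the following result.

\begin{theorem}[{\cite[Thm.~1.1]{HW}}]\label{thm:main}
Let $0<p\le u<\infty$, $0<q\le\infty$ and $s\in\mathbb{R}$. Then $N(\lambda)\sim1$ for
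$\frac12<\lambda<2$. For $\lambda\ge2$ put
\[
 \nu(\lambda):=\lambda^{\frac du}N(\lambda),\qquad L:=\log_2\lambda,\qquad
 \gamma:=\max\Big\{0,\frac1q-\frac12\Big\}.
\]
\begin{enumerate}
\item Let $s>\sigma_p$. Then $\nu(\lambda)\sim\lambda^s$.
\item Let $s=\sigma_p$. If $p>1$, then $\nu(\lambda)\sim L^\gamma$. If $p\le1$, then
\[
 \lambda^{\sigma_p}L^{\beta}\lesssim\nu(\lambda)\lesssim
 \lambda^{\sigma_p}L^{\max\{\frac1p,\frac1q\}},
 \qquad\text{where}\quad
 \beta:=\begin{cases}
 \max\{1,\gamma\}, & p=u=1,\\
 \gamma, & p=1<u,\\
 1/p, & p=u<1,\\
 0, & p<\min\{1,u\}.
 \end{cases}
\]
\item Let $s<\sigma_p$. If $p\ge1$, then $\nu(\lambda)\sim1$. If $p<1$, then
\[
 \lambda^{\max\{s,\sigma_u\}}\lesssim\nu(\lambda)\lesssim\lambda^{\sigma_p},
\]
and in addition $\nu(\lambda)\gtrsim L^\gamma$ when $s=0$ and $u\ge1$.
\end{enumerate}
The implied constants do not depend on $\lambda$.
\end{theorem}

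To our knowledge, \cite{HW} contains the only earlier proof of the full statement. It uses a
vector-valued multiplier theorem, Nikol'skij's inequality, the dyadic annuli criterion, the Fatou
property, the Littlewood-Paley theorem for Morrey spaces, embeddings of $\cE^s_{u,p,q}(\R)$ into
Morrey spaces, local means with a kernel built from a differential equation, and a
Gagliardo-Nirenberg inequality.

We replace these tools by four short arguments.
\begin{itemize}
\item Uniformity for $\lambda$ near $1$ needs no estimate. It holds because $N$ is finite,
submultiplicative and lower semicontinuous.
\item Each low-frequency piece of $f$ is a linear combination of integer translates of its first
dyadic block. The triangle inequality then produces the exponent $\sigma_p$, for all $p$ at once.
\item If $\cF f=1$ on a large ball, then the first dyadic blocks of $f$ are the convolution
kernels themselves. Three of the lower bounds can be read off from this, also for $q=\infty$.
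\item The other two lower bounds follow from a lacunary sum with random signs.
\end{itemize}
The only result about $\cE^s_{u,p,q}(\R)$ that we quote is that the space is well defined
(Proposition~\ref{prop:def}). Beyond that we use three textbook facts: Baire's theorem,
Khintchine's inequality and the Littlewood-Paley inequality in $L_p(\R)$.

We keep some ideas from \cite{SV,HW}: the separation of low and high frequencies, the use of
H\"older's inequality with a square function, and testing with a bump and with a lacunary sum.
The other devices are classical as well, and we credit them where they occur.

Hovemann and Weimar suggest that their lower bounds for $p<1$ and $s<\sigma_p$ might be improvable.
Since our first test function is explicit, a small addition to the proof confirms this.

\begin{theorem}\label{thm:sharp}
Let $0<p\le u<\infty$, $0<q\le\infty$, $s\in\mathbb{R}$ and $\lambda\ge2$. Then
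\[
 N(\lambda)\sim\lambda^{\max\{s,\sigma_p\}-\frac du}\qquad\text{if}\quad s\ne\sigma_p .
\]
If $s=\sigma_p$ and $p\le1$, then $N(\lambda)\gtrsim\lambda^{\sigma_p-\frac du}(\log_2\lambda)^{1/p}$.
\end{theorem}

Thus all upper bounds in Theorem~\ref{thm:main} are sharp, except possibly when $s=\sigma_p$ and
$q<p\le1$. We do not settle that case.

Section~\ref{sec:prelim} contains the definitions and two lemmas on Morrey spaces.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:bounds}. Section~\ref{sec:sharp}, which is
not needed for that proof, contains the proof of Theorem~\ref{thm:sharp}.

\medskip
\noindent\textbf{Notation.}
We write $B(y,R)$ for an open ball in $\R$, $|B|$ for the volume of a ball $B$, and $tB$ for the
concentric ball with $t$ times its radius. The Fourier transform is
$\cF f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$, extended to $\cS'(\R)$. Constants in $\lesssim$ and
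$\sim$ depend only on $d,s,u,p,q$ and on fixed auxiliary functions. For $q=\infty$ we set $1/q=0$
and read $\ell_q$-sums as suprema. We abbreviate $\cM:=\cM^u_p(\R)$ and $\cE:=\cE^s_{u,p,q}(\R)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dilation Operators and Dyadic Kernels}

For $\lambda>0$ and $f\in\cS'(\R)$ one defines
$(D_\lambda f)(\phi):=\lambda^{-d}f(\phi(\cdot/\lambda))$. Then $D_\lambda D_\mu=D_{\lambda\mu}$ and
\begin{equation}\label{eq:comm}
 \cF^{-1}[m\,\cF D_\lambda f]=D_\lambda\cF^{-1}[m(\lambda\,\cdot)\,\cF f],
 \qquad m\in C_0^\infty(\R).
\end{equation}
Call a non-negative $\varphi_0\in C_0^\infty(\R)$ \emph{admissible} if it equals $1$ for
$|\xi|\le1$ and $0$ for $|\xi|\ge2$. We fix one with
\[
 \varphi_0(\xi)=1\quad\text{for }|\xi|\le\tfrac54,\qquad
 \varphi_0(\xi)=0\quad\text{for }|\xi|\ge\tfrac32 .
\]
For $\ell\in\Z$ put
\[
 \Phi_\ell:=\cF^{-1}[\varphi_0(2^{-\ell}\cdot)]=2^{\ell d}\Phi_0(2^\ell\cdot),\qquad
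 \Psi_\ell:=\Phi_\ell-\Phi_{\ell-1}=2^{\ell d}\Psi_0(2^\ell\cdot).
\]
The supports of the Fourier transforms show that
\begin{equation}\label{eq:repr}
 \Phi_\ell*\Phi_n=\Phi_\ell\quad\text{and}\quad\Psi_\ell*\Phi_n=\Psi_\ell
 \qquad\text{for }\ell<n.
\end{equation}
Finally, let $K_0:=\Phi_0$ and $K_k:=\Psi_k$ for $k\in\N$, so that $(\cF K_k)_{k\ge0}$ is the
usual dyadic decomposition of unity. We call the smooth functions $K_k*f$ the \emph{blocks} of $f$.

\subsection{Morrey Spaces}

\begin{defi}
For $0<p\le u<\infty$ the space $\cM^u_p(\R)$ consists of the measurable functions $g$ with
\[
 \nm{g}{\cM}:=\sup_{B\text{ ball}}|B|^{\frac1u-\frac1p}\nm{g}{L_p(B)}<\infty .
\]
\end{defi}

This quasi-norm is monotone in $|g|$ and translation invariant. A change of variables and
H\"older's inequality give
\begin{equation}\label{eq:scal}
 \nm{D_\lambda g}{\cM}=\lambda^{-\frac du}\nm{g}{\cM},\qquad \nm{g}{\cM}\le\nm{g}{L_u(\R)},
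\end{equation}
with equality in the second formula if $p=u$. For $r=\min\{1,p,q\}$, the embedding
$\ell_r\hookrightarrow\ell_q$ and Minkowski's inequality in $L_{p/r}(B)$ give
\begin{equation}\label{eq:tri}
 \nm{\Big(\sum_k|g_k|^q\Big)^{1/q}}{\cM}^r\le\sum_k\nm{g_k}{\cM}^r .
\end{equation}

The first lemma takes the place of the multiplier theorem \cite[Thm.~2.4]{HW}. Its proof is the
Fourier series argument behind the sampling theorem, familiar from the work of Frazier and
Jawerth \cite{FJ}.

\begin{lemma}\label{lem:low}
For $f\in\cS'(\R)$ and $\ell\in\N_0$ we have
$\nm{\Phi_{-\ell}*f}{\cM}\lesssim2^{\ell\sigma_p}\nm{\Phi_0*f}{\cM}$.
\end{lemma}

\begin{proof}
We may assume $\ell\ge1$. Both $m:=\cF\Phi_{-\ell}$ and $\varphi_0$ are supported in
$(-\pi,\pi)^d$, and $m=m\varphi_0$. Expanding $m$ in a Fourier series on this cube gives
\[
 m(\xi)=\sum_{n\in\Z^d}\Phi_{-\ell}(n)\,e^{-in\cdot\xi}\varphi_0(\xi),\qquad\xi\in\R .
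\]
The coefficients decay rapidly, so the series converges in $\cS(\R)$. Hence
\[
 (\Phi_{-\ell}*f)(x)=\sum_{n\in\Z^d}\Phi_{-\ell}(n)\,(\Phi_0*f)(x-n),\qquad x\in\R .
\]
Now apply \eqref{eq:tri} with $q=1$ and $r=\min\{1,p\}$. The claim follows from translation
invariance and
\[
 \sum_{n\in\Z^d}|\Phi_{-\ell}(n)|^r=2^{-\ell dr}\sum_{n\in\Z^d}|\Phi_0(2^{-\ell}n)|^r
 \lesssim2^{\ell d(1-r)}=2^{\ell\sigma_pr}.\qedhere
\]
\end{proof}

The second lemma is needed only for $p>1$ and $s=0$. Let
$Gg:=(\sum_{\ell\in\Z}|\Psi_\ell*g|^2)^{1/2}$. The Littlewood-Paley inequality
\cite[Thm.~6.1.2]{Gr} states that $\nm{Gg}{L_p(\R)}\lesssim\nm{g}{L_p(\R)}$ for $1<p<\infty$.
Its Morrey version is known \cite{IST}. We include a proof by the standard splitting into a near
and a far part; compare Peetre \cite{Pe}.

\begin{lemma}\label{lem:LP}
If $1<p\le u<\infty$, then $\nm{Gg}{\cM}\lesssim\nm{g}{\cM}$ for all $g\in\cM$.
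\end{lemma}

\begin{proof}
Let $\nm{g}{\cM}=1$, fix a ball $B$, and put $g':=g\chi_{2B}$ and $g'':=g-g'$. Then
$\nm{Gg'}{L_p(B)}\lesssim\nm{g}{L_p(2B)}\lesssim|B|^{\frac1p-\frac1u}$. Moreover,
$\sum_\ell|\Psi_\ell(z)|\lesssim\sum_\ell2^{\ell d}(1+2^\ell|z|)^{-d-1}\lesssim|z|^{-d}$.
So for $x\in B$, H\"older's inequality yields
\[
 Gg''(x)\lesssim\int_{\R\setminus2B}\frac{|g(z)|}{|x-z|^d}\dd z
 \lesssim\sum_{i\ge2}\frac1{|2^iB|}\int_{2^iB}|g(z)|\dd z
 \le\sum_{i\ge2}|2^iB|^{-\frac1u}\lesssim|B|^{-\frac1u}.
\]
Since $Gg\le Gg'+Gg''$, we obtain $\nm{Gg}{L_p(B)}\lesssim|B|^{\frac1p-\frac1u}$.
\end{proof}

\subsection{Triebel-Lizorkin-Morrey Spaces}

\begin{defi}\label{def:E}
For $0<p\le u<\infty$, $0<q\le\infty$ and $s\in\mathbb{R}$ the space $\cE^s_{u,p,q}(\R)$ consists
of the $f\in\cS'(\R)$ with
\[
 \nm{f}{\cE}:=\nm{\Big(\sum_{k=0}^\infty2^{ksq}|K_k*f|^q\Big)^{1/q}}{\cM}<\infty .
\]
\end{defi}

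\begin{prop}[{\cite[Thm.~2.8]{TX}}]\label{prop:def}
Any two admissible functions $\varphi_0$ define the same space $\cE$, with equivalent quasi-norms.
\end{prop}

In particular, our choice of $\varphi_0$ affects $N(\lambda)$ only by a bounded factor. We shall
not need to know how the equivalence constants depend on the two functions.

\section{Bounds for the Quasi-Norm of \texorpdfstring{$D_\lambda$}{D(lambda)}}\label{sec:bounds}

\subsection{Dilation Factors Close to One}

The following category argument is familiar from the theory of operator semigroups; see \cite{HP}.

\begin{prop}\label{prop:near}
We have $N(\lambda)\sim1$ for $\frac12\le\lambda\le2$.
\end{prop}

\begin{proof}
If $\frac34\le\lambda\le\frac54$, then $\varphi_0(\lambda\,\cdot)$ is admissible. By
\eqref{eq:comm} and \eqref{eq:scal}, $\lambda^{d/u}\nm{D_\lambda f}{\cE}$ is exactly the
quasi-norm of $f$ defined by this function. So $N(\lambda)<\infty$ by Proposition~\ref{prop:def}.
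Since $N(\lambda\mu)\le N(\lambda)N(\mu)$, the function $N$ is finite on all of $(0,\infty)$.

For fixed $f$, $k$ and $x$, the value $(K_k*D_\lambda f)(x)$ is continuous in $\lambda$. By
Fatou's lemma, and because suprema preserve lower semicontinuity, $N$ is lower semicontinuous.
Thus the sets $\{N\le n\}$, $n\in\N$, are closed and cover $(0,\infty)$. By Baire's theorem, $N$
is bounded on some non-empty open interval $I$. It is then bounded on each $\mu I$, and finitely
many of these intervals cover $[\frac12,2]$. The lower bound follows from
$1\le N(\lambda)N(1/\lambda)$.
\end{proof}

\begin{remark}\label{rem:dyadic}
If $2^j\le\lambda<2^{j+1}$, then submultiplicativity and Proposition~\ref{prop:near} give
$N(\lambda)\sim N(2^j)$. It therefore remains to consider $\lambda=2^j$ with $j\in\N$.
\end{remark}

\subsection{Upper Bounds}

\begin{prop}\label{prop:upper}
For $j\in\N$ we have
\[
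 \nu(2^j)\lesssim\begin{cases}
 2^{j\max\{s,\sigma_p\}}, & s\ne\sigma_p,\\
 2^{j\sigma_p}\,j^{\max\{\frac1p,\frac1q\}}, & s=\sigma_p\text{ and }p\le1,\\
 j^\gamma, & s=\sigma_p\text{ and }p>1.
 \end{cases}
\]
\end{prop}

\begin{proof}
Let $\nm{f}{\cE}=1$. By \eqref{eq:comm} and \eqref{eq:scal},
\[
 2^{j\frac du}\nm{D_{2^j}f}{\cE}=\nm{\Big(\sum_{k=0}^\infty|g_k|^q\Big)^{1/q}}{\cM},
 \qquad g_0:=\Phi_{-j}*f,\quad g_k:=2^{ks}\,\Psi_{k-j}*f\quad(k\ge1).
\]
For $k>j$ the function $\Psi_{k-j}*f$ is a block of $f$, so these terms together contribute at
most $2^{js}$. Since $\nm{\Phi_0*f}{\cM}\le1$ and $\Psi_\ell=\Phi_\ell-\Phi_{\ell-1}$,
Lemma~\ref{lem:low} gives $\nm{g_k}{\cM}\lesssim2^{ks+(j-k)\sigma_p}$ for $0\le k\le j$.
With $r=\min\{1,p,q\}$ we conclude from \eqref{eq:tri} that
\[
 \nu(2^j)\lesssim\Big(\sum_{k=0}^j2^{(ks+(j-k)\sigma_p)r}\Big)^{1/r}.
\]
If $s\ne\sigma_p$, this geometric sum is comparable to its largest term. If $s=\sigma_p$, it has
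$j+1$ equal terms. This proves the first two estimates.

Now let $p>1$ and $s=\sigma_p=0$. Then $g_0$ and the terms with $k>j$ contribute at most a
constant. The function $g:=\Phi_1*f=K_0*f+K_1*f$ satisfies $\nm{g}{\cM}\le2$, and
$g_k=\Psi_{k-j}*g$ for $1\le k\le j$ by \eqref{eq:repr}. Comparing the $\ell_q$- and
$\ell_2$-norms on $\mathbb{C}^j$ gives $(\sum_{k=1}^j|g_k|^q)^{1/q}\le j^\gamma\,Gg$.
Lemma~\ref{lem:LP} completes the proof.
\end{proof}

\subsection{Lower Bounds}

We use Khintchine's inequality \cite[App.~C]{Gr}: for $0<u<\infty$ and
$a_1,\dots,a_n\in\mathbb{C}$, the mean of $|\sum_k\varepsilon_ka_k|^u$ over all signs
$\varepsilon_k=\pm1$ is at most $C_u(\sum_k|a_k|^2)^{u/2}$.

\begin{prop}\label{prop:lower}
For $j\in\N$ the following estimates hold.
\begin{enumerate}
\item For all parameters, $\nu(2^j)\gtrsim2^{j\max\{s,\sigma_u\}}$.
\item If $s=0$, then $\nu(2^j)\gtrsim j^\gamma$.
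\item If $p=u\le1$ and $s=\sigma_p$, then $\nu(2^j)\gtrsim2^{j\sigma_p}j^{1/p}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1 (A bump).}
The function $\Phi_1$ has only finitely many non-zero blocks, all in $\cS(\R)$, so it belongs to
$\cE$. We have $D_{2^j}\Phi_1=2^{-jd}\Phi_{j+1}$, and $K_k*\Phi_{j+1}=K_k$ for $k\le j$ by
\eqref{eq:repr}. Therefore
\begin{equation}\label{eq:bump}
 \nu(2^j)\gtrsim2^{j(\frac du-d)}\nm{H_j}{\cM},\qquad H_j:=\max_{0\le k\le j}2^{ks}|K_k| .
\end{equation}
The term $k=0$ gives $\nu(2^j)\gtrsim2^{j(\frac du-d)}$. The term $k=j$ gives
$\nu(2^j)\gtrsim2^{js}$, because $\nm{\Psi_j}{\cM}=2^{j(d-\frac du)}\nm{\Psi_0}{\cM}$.

Let $p\le1$ and $s=\sigma_p$, so that $2^{ks}\Psi_k=2^{kd/p}\Psi_0(2^k\cdot)$. Choose an annulus
$A=\{a\le|x|<2a\}$ on which $\Psi_0$ does not vanish identically. The sets $2^{-k}A$ are
disjoint, and so
\begin{equation}\label{eq:log}
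 \int_{\R}H_j(x)^p\dd x\ge\sum_{k=1}^j\int_{2^{-k}A}2^{kd}|\Psi_0(2^kx)|^p\dd x
 =j\int_A|\Psi_0(x)|^p\dd x .
\end{equation}
For $p=u$ we have $\cM=L_p(\R)$, and \eqref{eq:bump} and \eqref{eq:log} prove (iii).

\emph{Step 2 (A lacunary sum).}
For $1\le n\le j$ put
\[
 h(x):=\sum_{k=1}^n\varepsilon_k\,e^{i2^kx_1}\,\Phi_{-2}(x),\qquad f:=D_{2^{-j}}h .
\]
Integrating Khintchine's inequality in $x$, we find signs $\varepsilon_k$ for which
$\nm{h}{L_u(\R)}\lesssim n^{1/2}$. The Fourier transform of the $k$-th summand is supported in
$\{|\xi-2^ke_1|\le\frac38\}\subset\{\frac34\,2^k\le|\xi|\le\frac54\,2^k\}$. On this set
$\cF K_k=1$ and all other $\cF K_i$ vanish. So the summands are the non-zero blocks of $h$, and
\[
 \nm{D_{2^j}f}{\cE}=\nm{h}{\cE}=\Big(\sum_{k=1}^n2^{ksq}\Big)^{1/q}\nm{\Phi_{-2}}{\cM}.
\]
On the other hand, $\cF f$ is supported in $\{|\xi|\le\frac54\}$. Hence $K_0*f=f$ is the only
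non-zero block of $f$, and \eqref{eq:scal} gives
$\nm{f}{\cE}=2^{jd/u}\nm{h}{\cM}\lesssim2^{jd/u}n^{1/2}$. Thus
\[
 \nu(2^j)\gtrsim n^{-1/2}\Big(\sum_{k=1}^n2^{ksq}\Big)^{1/q}.
\]
Taking $n=1$ gives $\nu(2^j)\gtrsim1$, which together with Step 1 proves (i). For $s=0$, the
choices $n=1$ and $n=j$ prove (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:near} covers $\frac12<\lambda<2$. For $\lambda\ge2$ we may assume
$\lambda=2^j$ and $L=j$ by Remark~\ref{rem:dyadic}. All upper bounds are then contained in
Proposition~\ref{prop:upper}. Every lower bound that involves $\gamma$ concerns $s=0$, and
Proposition~\ref{prop:lower}(ii) supplies the factor $L^\gamma$.
Proposition~\ref{prop:lower}(iii) supplies the factor $L^{1/p}$ for $p=u\le1$ and $s=\sigma_p$.
For $p=u=1$ we take the larger of these two. The remaining lower bounds contain no logarithm and
follow from Proposition~\ref{prop:lower}(i). \qed

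\section{Sharper Lower Bounds for \texorpdfstring{$p\le1$}{p<=1}}\label{sec:sharp}

We finally show that, for $p\le1$, the bound \eqref{eq:bump} is just as strong for $p<u$ as for
$p=u$ once the bump is replaced by many distant translates of it. R.~and V.~Shahmurov \cite{SS}
use separated copies in the same way to pass from Morrey bounds to $L_p$-bounds for convolution
Calder\'on-Zygmund operators.

\begin{prop}\label{prop:copies}
If $p\le1$, then $\nu(2^j)\gtrsim2^{j\sigma_p}\nm{H_j}{L_p(\R)}$ for $j\in\N$, with $H_j$ as in
\eqref{eq:bump}.
\end{prop}

\begin{proof}
For $p=u$ this is \eqref{eq:bump}. Let $p<u$ and $\theta:=1-\frac pu\in(0,1)$. For $m\in\N$ put
\[
 T:=m^{\frac1\theta-1}\ge1,\qquad\Lambda:=\{T,2T,\dots,mT\}^d,\qquad
 f_m:=\sum_{z\in\Lambda}\Phi_1(\cdot-z).
\]

\emph{Step 1 (The quasi-norm of $f_m$).}
We have $\min\{2R/T,m\}\le(2R/T)^\theta m^{1-\theta}=(2R)^\theta$. So a ball $B$ of radius
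$R\ge1$ contains at most $(1+(2R)^\theta)^d\lesssim|B|^\theta$ points of $\Lambda$. For fixed
$g\in\cS(\R)$ it follows from $p\le1$ that
\[
 \int_B\Big|\sum_{z\in\Lambda}g(x-z)\Big|^p\dd x
 \le\int_{\R}|g(y)|^p\,\#\big(\Lambda\cap(B-y)\big)\dd y\lesssim|B|^\theta .
\]
For $R<1$ the left-hand side is $\lesssim|B|\lesssim|B|^\theta$, since $T\ge1$ makes the sum
uniformly bounded. The non-zero blocks of $f_m$ are sums of this form with $g=K_k*\Phi_1$,
$k\le2$. As $\frac1p-\frac1u=\frac\theta p$, we get $\nm{f_m}{\cE}\lesssim1$ uniformly in $m$.

\emph{Step 2 (The quasi-norm of $D_{2^j}f_m$).}
By \eqref{eq:repr},
\[
 K_k*D_{2^j}f_m=2^{-jd}\sum_{z\in\Lambda}K_k(\cdot-2^{-j}z),\qquad0\le k\le j .
\]
Fix $j$ and $\rho>0$ and let $m\to\infty$, so that $T\to\infty$. Eventually the $m^d$ balls
$B(2^{-j}z,\rho)$, $z\in\Lambda$, are disjoint and lie in a ball of volume
$c_d(2^{-j}mT)^d=c_d\,2^{-jd}m^{d/\theta}$. On $B(2^{-j}z,\rho)$ the sum of the terms with index
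different from $z$ tends to $0$, uniformly on the ball and in $z$, because $K_k\in\cS(\R)$.
Testing the Morrey quasi-norm on the large ball, we find
\[
 \liminf_{m\to\infty}\nm{D_{2^j}f_m}{\cE}
 \gtrsim2^{-jd}\,2^{jd\theta/p}\nm{H_j}{L_p(B(0,\rho))}
 =2^{j(\sigma_p-\frac du)}\nm{H_j}{L_p(B(0,\rho))},
\]
since the powers $m^{-d/p}$ and $m^{d/p}$ cancel. The constant depends on neither $j$ nor $\rho$.
Now use Step 1 and let $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Remark~\ref{rem:dyadic} we may take $\lambda=2^j$. For $s\ne\sigma_p$, the only estimate
missing from Theorem~\ref{thm:main} is $\nu(2^j)\gtrsim2^{j\sigma_p}$ for $p<1$. It follows from
Proposition~\ref{prop:copies} because $H_j\ge|\Phi_0|$. For $s=\sigma_p$ and $p\le1$, combine
Proposition~\ref{prop:copies} with \eqref{eq:log}.
\end{proof}

\end{document}
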